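\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPTR}{\mathrm{OPT}_{\mathrm{R}}}
\newcommand{\OPTW}{\mathrm{OPT}_{\mathrm{W}}}
\newcommand{\REV}{\mathcal{REV}}

\title{Optimal Randomized Walrasian Pricing in Multi-unit Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of identical units faces buyers with budgets, and must choose one unit price at which every buyer receives a favorite bundle. The best truthful mechanism known for this problem guarantees half of the optimal revenue in competitive markets. We give a universally truthful mechanism whose guarantee tends to $e/(e+\ln 2)\approx 0.797$ as the market share of the largest buyer tends to zero, and we prove that this constant is the best possible. In the same limit we determine the entire trade-off between revenue and welfare. We also show that randomization improves the revenue guarantee exactly when the market share is below $1/2$, that truthfulness in expectation cannot raise it above $4/5$, and that no constant guarantee survives when budgets are private.
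\end{abstract}

\section{Introduction}

Sellers often have to treat their customers alike, by announcing a single price and letting everyone buy as much as they wish. When the units are indivisible and the buyers have budgets, there may be no price at which demand equals supply. Walrasian envy-free pricing \cite{GHK05} keeps the single price and the free choice of bundles, and allows some units to remain unsold. A seller who does not know the valuations also needs the buyers to reveal them. How much revenue and welfare does this cost?

Br\^anzei, Filos-Ratsikas, Miltersen and Zeng \cite{BFMZ17} studied this question in terms of the \emph{market share} $s^*$, the largest fraction of the sales that can go to one buyer. Their deterministic \textsc{All-or-Nothing} mechanism charges the lowest envy-free price. It obtains a fraction $1-s^*$ of the optimal welfare and a fraction $\min\{1/2,1-s^*\}$ of the optimal revenue. They also gave a matching bound for deterministic mechanisms on markets whose share is about $1/2$.

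As the buyers become small, the welfare guarantee tends to $1$, while the revenue guarantee stays at $1/2$. We show that this is unavoidable for deterministic mechanisms, and we find out exactly how much of the missing revenue randomization recovers.

\subsection{Model and Results}

We use the model of \cite{BFMZ17}. There are $m$ units, and each buyer has a private value per unit and a known budget. Mechanisms are prior-free. They may toss coins, but every outcome must be envy-free. A mechanism is \emph{universally truthful} if it is truthful for every fixed outcome of its coins. Define
\begin{equation}\label{eq:frontier}
\Psi(\theta)=\theta\Bigl(1+\frac1e\ln\frac2\theta\Bigr),\qquad
\alpha^*(\beta)=\min_{1\le\theta\le2}\frac{\beta+(1-\beta)\theta}{\Psi(\theta)}.
\end{equation}

\noindent\textbf{Main Theorem} (informal) \emph{For linear multi-unit auctions with known budgets:
\begin{itemize}
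\item A universally truthful envy-free mechanism obtains a fraction $\frac{e}{e+\ln2}-1.1s^*$ of the optimal revenue. The constant $\frac{e}{e+\ln2}$ is optimal, and a loss linear in $s^*$ is necessary.
\item For every $\beta\in[0,1]$, such a mechanism can obtain a fraction $\beta(1-s^*)$ of the optimal welfare together with a fraction $\alpha^*(\beta)-1.1s^*$ of the optimal revenue. The curve $\alpha^*$ is optimal.
\item At every market share $s$, the best deterministic revenue guarantee is $\min\{1/2,1-s\}$. Randomization improves on it if and only if $s<1/2$.
\end{itemize}}

In competitive markets, the approximation ratio for revenue thus drops from $2$ to $1+(\ln2)/e\approx1.255$. \textsc{All-or-Nothing} is the endpoint $\alpha^*(1)=1/2$ of the curve, so any gain in revenue has to be paid for in welfare. At the other end, the optimal revenue guarantee comes with a welfare guarantee of $1/(e+\ln2)\approx0.293$. In between, one can have $2/3$ of both objectives.

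Two further results test the assumptions. If truthfulness is required only in expectation, the revenue guarantee is still at most $4/5$, which is within $0.004$ of what we achieve. If budgets are private, no guarantee better than the market share itself is possible. We do not determine the exact randomized optimum at a fixed share $0<s<1/2$, nor the exact constant for truthfulness in expectation.

The proofs view a mechanism as a rule for stopping a rising price clock. It is never useful to go beyond twice the lowest envy-free price, but within this range the seller cannot see how the remaining demand will fall. Our mechanism draws a random discount rate, and stops once it is certain that the \emph{discounted} revenue has peaked. The matching bound comes from a random demand curve on which waiting never helps in expectation.

\subsection{Related Work}

The closest work is \cite{BFMZ17}, from which we take the model, the benchmarks and the market share. Our base state in Section~\ref{sec:prelim} is essentially the \textsc{All-or-Nothing} outcome, and its welfare analysis is theirs. Br\^anzei and Filos-Ratsikas \cite{BF19} later studied best-response dynamics in this model. We know of no earlier improvement of the guarantees of \cite{BFMZ17}. Envy-free revenue maximization with budgets, but without incentives, is studied in \cite{FFLS12,CLSZ14}.

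If buyers may pay different prices, truthful auctions can approach the optimal single-price revenue in large markets with budgets \cite{BCIMS05,DLN12}. For digital goods, optimal competitive ratios are known \cite{GHKSW06,CGL14}. Goldberg and Hartline \cite{GH03} showed that no truthful digital goods auction is both envy-free and constant-competitive. Budgets and limited supply make a constant possible here, because they confine the relevant prices to a bounded range.

Several of our tools are standard. Lemma~\ref{lem:char} is a version of the bid-independence principle \cite{GHKSW06}. The incentive properties of clock auctions are developed by Milgrom and Segal \cite{MS20}, and the welfare of randomized clock auctions with personalized prices is studied in \cite{FGGS22,Clock26}. The random price with density proportional to $1/t$ in Theorem~\ref{thm:markup} is familiar from online search \cite{EFKT01}, and martingales are the usual hard instances for prophet inequalities \cite{HK92}.

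\section{Preliminaries}\label{sec:prelim}

A market has $m$ units and a finite set of buyers. Buyer $i$ has a valuation $v_i>0$ and a budget $B_i>0$. Valuations and prices are real numbers; Appendix~\ref{app:grid} treats the discrete domains of \cite{BFMZ17}.

\begin{definition}[Demand and utility]
At a price $p>0$, buyer $i$ can afford $d_i(p)=\min\{\lfloor B_i/p\rfloor,m\}$ units. Its utility for $x_i$ units is $(v_i-p)x_i$ if $px_i\le B_i$, and $-\infty$ otherwise. The buyer is \emph{hungry} if $v_i>p$ and \emph{semi-hungry} if $v_i=p$.
\end{definition}

For a set $S$ of buyers let $D_S(p)=\sum_{i\in S}d_i(p)$. This is a nonincreasing, left-continuous step function. It jumps only at the \emph{breakpoints} $B_i/k$, $k=1,\dots,m$. We write $D_S(p^+)$ for its limit from the right.

\medskip\noindent\textbf{Envy-free Pricing.} A price $p$ and an integer allocation $\vec x$ with $\sum_ix_i\le m$ form an \emph{envy-free pricing} if hungry buyers get $d_i(p)$ units, semi-hungry buyers get between $0$ and $d_i(p)$, and the others get none. We then call $p$ an envy-free price.

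\medskip\noindent\textbf{Objectives.} The revenue is $p\sum_ix_i$ and the welfare is $\sum_iv_ix_i$. Their maxima over envy-free pricings are denoted $\OPTR$ and $\OPTW$.

\medskip\noindent\textbf{Market Share.} Let $T$ be the largest number of units sold in an envy-free pricing. The \emph{market share} $s^*$ is the largest number of units that one buyer receives in an envy-free pricing, divided by $T$. When a minimum envy-free price exists, both maxima are attained there, and this is the definition of \cite{BFMZ17}. As in that paper, performance is measured on markets with $T>0$ and $s^*<1$.

\medskip\noindent\textbf{Mechanisms.} A mechanism knows $m$ and the budgets, and maps the reported valuations to a pricing that is envy-free for the reports. A deterministic mechanism is \emph{truthful} if no buyer ever gains by misreporting. A distribution over such mechanisms is \emph{universally truthful}. More generally, a randomized mechanism is \emph{truthful in expectation} if no buyer can ever raise its expected utility by misreporting.

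A mechanism has \emph{guarantee $(\alpha,\beta)$ at share $s$} if, on every market with $s^*\le s$, its expected revenue is at least $\alpha\OPTR$ and its expected welfare is at least $\beta\OPTW$.

\begin{lemma}\label{lem:char}
A deterministic mechanism is truthful if and only if the following holds: whenever a buyer receives at least one unit at price $p$, replacing its report by any $w>p$ leaves the price equal to $p$.
\end{lemma}
\begin{proof}
Suppose the condition holds. A truthful buyer has nonnegative utility. If a misreport gives buyer $i$ positive utility at price $p$, then $v_i>p$. The truthful report therefore also gives price $p$, and it gives the largest affordable bundle.

Conversely, let the mechanism be truthful, let $i$ be served at price $p$, and let $w>p$. A buyer with value $w$ gets positive utility by reporting $v_i$. So when it reports $w$, it is served at some price $p_w<w$ and gets $d_i(p_w)$ units. If $p_w<p$, a buyer with value $v_i$ would gain by reporting $w$. Hence $p_w\ge p$. If $v_i>p$, the report $v_i$ yields $d_i(p)$ units, so $p_w>p$ would make it profitable for value $w$. This proves the claim for hungry buyers. If $v_i=p$, the hungry case shows that $p_w$ is the same for all $w>p$. Since $p_w<w$ for all of them, $p_w=p$.
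\end{proof}

\noindent\textbf{Clock Auctions.} Let the price rise continuously from zero. Buyer $i$ \emph{departs} when the price reaches $v_i$. Buyers with equal valuations depart one at a time, in order of index. A \emph{state} $(p,S)$ consists of the price and the set of buyers who have not departed. Thus the first state with price $p$ has $S=\{i:v_i\ge p\}$, and the last has $S=\{i:v_i>p\}$.

A state is \emph{feasible} if $D_S(p)\le m$, and then so are all later states. \emph{Closing} at a feasible state means selling $d_i(p)$ units at price $p$ to each $i\in S$. This is an envy-free pricing. A \emph{clock auction} closes at a feasible state, and decides whether to close using only $m$, the budgets and the states seen so far.

\begin{lemma}\label{lem:clock}
Every deterministic clock auction is truthful.
\end{lemma}
\begin{proof}
Suppose it closes at $(p,S)$ and $i\in S$. If $i$ reports $w>p$, the states up to $(p,S)$ do not change, so the auction closes there again. Apply Lemma~\ref{lem:char}.
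\end{proof}

\noindent\textbf{The Base State.} A state is a \emph{checkpoint} if it is entered by a departure or its price is a breakpoint. There are finitely many checkpoints, and the state after the last departure is feasible. The \emph{base state} $(p_0,S_0)$ is the first feasible checkpoint.

Define an allocation $\vec y$ by $y_i=d_i(p_0)$ for $i\in S_0$. If the base state is entered by the departure of a buyer $\ell$, let $y_\ell=\min\{d_\ell(p_0),\,m-D_{S_0}(p_0)\}$. All other entries are zero. From the base state on, we measure money in units of $p_0$, so that $p_0=1$. Put
\[
\sigma=\frac{\max_iy_i}{T},\qquad Q(1)=T,\qquad Q(t)=\sum_{i:\,v_i\ge t}d_i(t)\quad\text{for }t>1.
\]

\begin{lemma}\label{lem:base}
The following hold.
\begin{enumerate}
\item[(i)] The pricing $(\vec y,1)$ is envy-free and maximizes both the welfare and the number of units sold. In particular $T=\sum_iy_i$ and $\sigma\le s^*$.
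\item[(ii)] Closing at the base state sells at least $(1-\sigma)T$ units and has welfare at least $(1-\sigma)\OPTW$.
\item[(iii)] $Q$ is nonincreasing, and $\OPTR=\max_{1\le t\le2}tQ(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $(\vec x,p)$ be envy-free with $p<1$. The last state with price $p$ is feasible, so there is no checkpoint from this state until the base state. Hence $[p,1)$ contains no valuation and no breakpoint. It follows that $(\vec x,1)$ is envy-free too, so we may ignore prices below $1$.

The pricing $(\vec y,1)$ is envy-free by construction. We claim that either $\sum_iy_i=m$, or $y_i=d_i(1)$ for every buyer with $v_i\ge1$. The latter is clear if the base state is not entered by a departure. If it is, and $\sum_iy_i<m$, then $y_\ell=d_\ell(1)$ and the preceding state $(1,S_0\cup\{\ell\})$ is feasible. That state is then not a checkpoint, so it is the first state with price $1$, and the claim follows.

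Thus $\vec y$ sells as many units as possible at price $1$. Since all semi-hungry buyers have the same value, it also maximizes welfare at this price. An envy-free allocation at a higher price serves only buyers of $S_0$, so it is at most $\vec y$ in each coordinate. This proves (i). Closing at the base state loses only the $y_\ell\le\sigma T$ units of value $1$, and $\OPTW\ge T$. This proves (ii).

The function $Q$ is nonincreasing, and the best revenue at a price $t\ge1$ is $tQ(t)$. Let $t>2$ and $v_i\ge t$. Then $d_i(t/2)\le y_i\le s^*T<m$, so $d_i(t/2)=\lfloor2B_i/t\rfloor\ge2d_i(t)$. Hence $Q(t/2)\ge2Q(t)$, and halving the price does not lower the revenue. Repeated halving proves (iii). The maximum is attained because $Q$ is left-continuous.
\end{proof}

A clock auction knows $\vec y$, $T$ and $\sigma$ at the base state. At a later state with price $p$, it also knows $Q$ on $[1,p]$. If $T=0$ or $\sigma=1$, all our mechanisms close at the base state.

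\section{An optimal randomized envy-free mechanism}\label{sec:main}

This section proves our main result, with $\alpha^*$ as in \eqref{eq:frontier}.

\begin{theorem}\label{thm:main}
For every $\beta\in[0,1]$ there is a universally truthful envy-free mechanism that obtains, in expectation on every market,
\begin{itemize}
\item a fraction at least $\alpha^*(\beta)-1.1s^*$ of the optimal revenue, and
\item a fraction at least $\beta(1-s^*)$ of the optimal welfare.
\end{itemize}
Conversely, if a universally truthful mechanism has guarantee $(\alpha,\beta)$ at some share $s>0$, then $\alpha\le\alpha^*(\beta)$. Moreover, $\alpha^*(\beta)=\frac e{e+\ln2}$ for $\beta\le\frac1{e+\ln2}$, and $\alpha^*(\beta)=1-\frac\beta2$ for $\beta\ge\frac2{e+1}$.
\end{theorem}

For $r\in[0,1]$ let
\[
f(r)=\max_{0\le t\le2}te^{-rt}=
\begin{cases}2e^{-2r},&r\le1/2,\\ 1/(er),&r\ge1/2.\end{cases}
\]
The maximum is attained at $\theta(r)=\min\{2,1/r\}\in[1,2]$. For a parameter $\gamma\in[0,1]$ let
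\[
Z(\gamma)=f(\gamma)+\int_0^\gamma f(r)\,dr=
\begin{cases}1+e^{-2\gamma},&\gamma\le1/2,\\ 1+\frac1e\bigl(\frac1\gamma-1+\ln2\gamma\bigr),&\gamma\ge1/2.\end{cases}
\]
The function $Z$ decreases from $2$ to $1+(\ln2)/e$. Set $\alpha_\gamma=1/Z(\gamma)$ and $\beta_\gamma=f(\gamma)/Z(\gamma)$.

\begin{center}\fbox{\parbox{5.6in}{
\centerline{\textsc{Discount}$(\gamma)$}
\begin{itemize}
\item Run the clock to the base state. With probability $\beta_\gamma$, close there.
\item Otherwise draw $r\in(0,\gamma)$ with density proportional to $f(r)$. Close at the first state $(p,S)$, from the base state on, that passes the test
\[
f(r)\,D_S(p^+)\ \le\ A_r(p),\qquad\text{where }A_r(p)=\max_{1\le t\le p}tQ(t)e^{-rt}.
\]
\end{itemize}}}\end{center}

The right side of the test is the best discounted revenue seen so far. The left side bounds the discounted revenue at all higher prices up to $2$. For $\gamma=0$ the mechanism always closes at the base state, and is a variant of \textsc{All-or-Nothing}.

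\subsection*{Truthfulness of the \textsc{Discount} Mechanism}

\begin{theorem}\label{thm:truthful}
\textsc{Discount}$(\gamma)$ is well defined, closes at a price at most $2$, and is universally truthful.
\end{theorem}
\begin{proof}
At a state with price $\theta=\theta(r)$ we have $A_r(\theta)\ge f(r)Q(\theta)\ge f(r)D_S(\theta^+)$, so the test is passed by then. The states form finitely many segments, in each of which $S$ is fixed and $p$ ranges over an interval containing its left endpoint. On each segment both sides of the test are right-continuous in $p$, so there is a first passing state. The test uses only the budgets and the states seen so far. For fixed coins the mechanism is therefore a clock auction, and Lemma~\ref{lem:clock} applies.
\end{proof}

\subsection*{Performance of the \textsc{Discount} Mechanism}

\begin{theorem}\label{thm:performance}
\textsc{Discount}$(\gamma)$ has expected revenue at least $(\alpha_\gamma-1.1\sigma)\OPTR$ and expected welfare at least $\beta_\gamma(1-\sigma)\OPTW$.
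\end{theorem}
\begin{proof}
The welfare bound follows from Lemma~\ref{lem:base}(ii). For revenue, define
\[
M(r)=\max_{1\le t\le2}tQ(t)e^{-rt}.
\]
Then $M(0)=\OPTR$ and $Te^{-r}\le M(r)\le Tf(r)$.

Fix $r$, and let $(p,S)$ be the closing state. For $p<t\le2$ we have $Q(t)\le D_S(p^+)$, and so $tQ(t)e^{-rt}\le f(r)D_S(p^+)\le A_r(p)$. Hence $A_r(p)=M(r)$, and the maximum defining $M(r)$ is attained at some $t_r\le p$. We claim that
\begin{equation}\label{eq:units}
D_S(p)\ge\frac{M(r)}{f(r)}-\sigma T.
\end{equation}

\noindent\emph{Case 1: the closing state is the base state.} Then $D_S(p)\ge T-\sigma T$, and $T\ge M(r)/f(r)$.

\noindent\emph{Case 2: it is a later state, entered by the departure of a buyer $j$.} The preceding state has the same price and failed the test. Thus $D_S(p)+d_j(p)>A_r(p)/f(r)$. Also $d_j(p)\le y_j\le\sigma T$.

\noindent\emph{Case 3: it is a later state, not entered by a departure.} Then $D_S(p)=Q(p)$. For all $p'<p$ close enough to $p$, the state $(p',S)$ failed the test and $D_S(p'^+)=D_S(p)$. So $f(r)D_S(p)>A_r(p')$. Since also $f(r)D_S(p)\ge pQ(p)e^{-rp}$, we get $f(r)D_S(p)\ge A_r(p)$.

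\smallskip
This proves \eqref{eq:units}. The revenue at rate $r$ is therefore at least $t_r\bigl(M(r)/f(r)-\sigma T\bigr)$.

The function $M$ is convex and Lipschitz. The smooth function $u\mapsto t_rQ(t_r)e^{-ut_r}$ lies below $M$ and touches it at $u=r$. Hence $M'(r)=-t_rM(r)$ for almost every $r$, which gives
\begin{align}
\int_0^\gamma t_rM(r)\,dr&=\OPTR-M(\gamma)\ \ge\ \OPTR-Tf(\gamma),\label{eq:env1}\\
\int_0^\gamma(t_r-1)\,dr&=\ln\frac{\OPTR}{M(\gamma)}-\gamma\ \le\ \ln\mu,\qquad\text{where }\mu=\frac{\OPTR}{T}.\label{eq:env2}
\end{align}
Write $Z=Z(\gamma)$. Using \eqref{eq:env1}, and then \eqref{eq:env2} together with $f\le2$ and $t_r\ge1$,
\begin{align*}
Z\cdot\E[\REV]&\ge f(\gamma)(1-\sigma)T+\int_0^\gamma t_r\bigl(M(r)-\sigma Tf(r)\bigr)\,dr\\
&\ge\OPTR-\sigma T\Bigl(Z+\int_0^\gamma f(r)(t_r-1)\,dr\Bigr)
\ \ge\ \OPTR\Bigl(1-\sigma\,\frac{Z+2\ln\mu}{\mu}\Bigr).
\end{align*}
The maximum of $(Z+2\ln\mu)/\mu$ over $\mu>0$ is $2e^{Z/2-1}$. Finally, $2e^{Z/2-1}/Z$ is decreasing on $(0,2]$, and at $Z=1+(\ln2)/e$ it equals $1.098\ldots<1.1$.
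\end{proof}

\subsection*{Optimality of the \textsc{Discount} Mechanism}

\begin{theorem}\label{thm:optimal}
If a universally truthful mechanism has guarantee $(\alpha,\beta)$ at a share $s>0$, then $\alpha\,\Psi(\theta)\le\beta+(1-\beta)\theta$ for every $\theta\in[1,2]$.
\end{theorem}

We first describe the hard markets. Let $n\ge3$ and $\eta=1/(2n^2)$. A \emph{level sequence} is a nondecreasing sequence $\vec w\in\{1,1+\frac1n,\dots,2\}^n$. It defines $n$ \emph{ordinary} buyers, with budgets $2$ and valuations $v_j=w_j+j/n^2$. These valuations are strictly increasing and exceed $1+\eta$. Put
\[
R_j=(n-j+1)w_j\quad(1\le j\le n),\qquad R_{n+1}=0.
\]
We add one \emph{extra} buyer and choose the supply $m\ge n$, independently of $\vec w$, so that no price $p\le1$ is envy-free and every price $p>1+\eta$ is. Selling to buyers $j,\dots,n$ at price $\min\{v_j,2\}$ shows that $\OPTR\ge\max_jR_j$.

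A \emph{stopping rule} is a map $\tau$ from level sequences to $\{1,\dots,n+1\}$ such that, for each $j\le n$, whether $\tau(\vec w)=j$ depends only on $w_1,\dots,w_j$.

\begin{lemma}\label{lem:stopping}
For every deterministic truthful mechanism there is a stopping rule $\tau$ such that, on these markets, the ordinary buyers pay at most $R_\tau+3$ in total. Moreover, the price is at most $1+\eta$ either for all level sequences or for none.
\end{lemma}
\begin{proof}
Let $p>1$ be the price on $\vec w$. If $p\le2$ and some ordinary buyer is hungry, let $\tau$ be the first such buyer. Otherwise let $\tau=n+1$.

Suppose $\tau(\vec w)=j\le n$ and $\vec w'$ has the same first $j$ entries. The buyers after $j$ have valuations above $p$ under both sequences, and a hungry ordinary buyer receives one unit at price $p$. Change their reports one at a time. By Lemma~\ref{lem:char} the price stays $p$, so $\tau(\vec w')=j$. If $p\le1+\eta$, the same argument applies to all ordinary buyers, which proves the last claim.

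If $p>2$, the ordinary buyers pay nothing. Otherwise at most one of them is semi-hungry, and it pays at most $2$. The hungry ones, if any, pay at most $(n-\tau+1)(w_\tau+1/n)\le R_\tau+1$.
\end{proof}

The next lemma supplies a random demand curve. Think of $V(q)$ as the price at which a fraction $q$ of the buyers remains, so that time runs from $q=1$ down to $0$.

\begin{lemma}\label{lem:curve}
For every $\theta\in[1,2]$ and integer $k\ge0$ there is a random nonincreasing function $V:(0,1]\to[\theta,2]$ with $V(1)=\theta$ such that $X_q=qV(q)$ satisfies:
\begin{enumerate}
\item[(i)] $\E\bigl[X_{q'}\mid V|_{[q,1]}\bigr]\le X_q$ whenever $q'\le q$;
\item[(ii)] $\E[\sup_qX_q]\ge\Psi(\theta)-(1-1/e)^k$;
\item[(iii)] $V\equiv\theta$ with probability at least $1/e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$ or $\theta=2$, take $V\equiv\theta$; note that $\Psi(\theta)\le\theta+1$ and $\Psi(2)=2$. Otherwise let $H=2/\theta>1$, and for $z\in[0,1]$ define
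\[
J(z)=\min\{H,1/z\},\qquad c(z)=\exp\Bigl(-\int_z^1(J(u)-1)\,du\Bigr),\qquad\varphi(z)=e^{z-1}c(z).
\]
The function $c$ increases strictly from $1/H$ to $1$. Also $\varphi'=J\varphi$, $\varphi(0)=1/(eH)$, and $\varphi(z)=z$ for $z\ge1/H$.

With probability $1/e$ let $V\equiv\theta$, which gives (iii). With the remaining probability, choose $z\in(0,1)$ according to the measure $e^{z-1}dz$, whose total mass is $1-1/e$. Let $V=\theta$ on $(c(z),1]$, and let $V(q)=V'(q/c(z))$ for $q\le c(z)$. Here $V'$ is drawn afresh for the parameters $\theta J(z)$ and $k-1$. We say that $V$ \emph{jumps} at $c(z)$.

We prove (i). If the jump lies in $[q,1]$, then $V|_{[q,1]}$ reveals it and the induction hypothesis applies. So condition on there being no jump in $[q,1]$. If $q\le1/H$, then $V\equiv\theta$ and we are done. Otherwise write $q=c(a)$ and $\max\{q',1/H\}=c(b)$. The conditioning event has probability $e^{a-1}$. Given a jump with $z\in[b,a)$, the expectation of $X_{q'}$ is at most $c(z)\theta J(z)$, by induction. The rest of the event has probability $e^{b-1}$, and on it $X_{q'}=\theta q'\le\theta c(b)$. The conditional expectation is therefore at most
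\[
\theta e^{1-a}\Bigl(\int_b^aJ(z)\varphi(z)\,dz+\varphi(b)\Bigr)=\theta e^{1-a}\varphi(a)=\theta q=X_q.
\]

For (ii), the induction hypothesis and $c\le1$ give
\[
\E[\sup_qX_q]\ge\frac\theta e+\int_0^1\varphi(z)\,\Psi(\theta J(z))\,dz-(1-1/e)^k.
\]
Now $\Psi(\theta J)=\theta J\bigl(1+\frac1e\ln\frac HJ\bigr)$, and
\[
\int_0^1\varphi J\,dz=1-\frac1{eH},\qquad
\int_0^1\varphi J\ln\frac HJ\,dz=\int_{1/H}^1\ln(Hz)\,dz=\ln H-1+\frac1H.
\]
So the first two terms of the bound add up to $\theta(1+\frac1e\ln H)=\Psi(\theta)$.
\end{proof}

Take $k=n$ and $q_j=(n-j+1)/n$, and define a random level sequence by $w_j=\lfloor nV(q_j)\rfloor/n$. Then $R_j\le nX_{q_j}$. By (i), the sequence $X_{q_1},\dots,X_{q_n},0$ is a supermartingale starting at $\theta$, so optional stopping applies to every stopping rule.

In the other direction, let $q\ge1/n$ and let $q_j$ be the largest of these points not exceeding $q$. Then $R_j\ge(nq-1)V(q)-1\ge nX_q-3$. For $q<1/n$ we have $nX_q<2$. Together with (ii), these observations give
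\begin{equation}\label{eq:prophet}
\E[R_\tau]\le\theta n\ \text{ for every stopping rule }\tau,\qquad\E[\max_jR_j]\ge\Psi(\theta)\,n-O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $m=n+1$, and give the extra buyer budget $1+\eta$ and valuation $n^2$. The envy-free prices are exactly those above $1$, and $s^*=1/(n+1)$, which is at most $s$ for large $n$.

Call a deterministic mechanism \emph{low} if its price is at most $1+\eta$ on all level sequences. Let $\pi$ be the probability that the coins select a low mechanism. By Lemma~\ref{lem:stopping}, the other mechanisms never serve the extra buyer. The ordinary buyers contribute at most $3n$ to the welfare, while $\OPTW\ge n^2$. Hence $\pi n^2+3n\ge\beta n^2$, that is, $\pi\ge\beta-3/n$.

Now draw the random level sequence. A low mechanism has revenue at most $n+2$. Any other has expected revenue at most $\theta n+3$, by Lemma~\ref{lem:stopping} and \eqref{eq:prophet}. Since $\theta\ge1$,
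\[
\alpha\,\Psi(\theta)\,n\le\bigl(\pi+(1-\pi)\theta\bigr)n+O(1)\le\bigl(\beta+(1-\beta)\theta\bigr)n+O(1).
\]
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse is Theorem~\ref{thm:optimal}. The formulas for $f$ and $Z$ give, in both ranges of $\gamma$,
\[
f(\gamma)+\theta(\gamma)\int_0^\gamma f(r)\,dr=\Psi(\theta(\gamma)).
\]
Dividing by $Z(\gamma)\Psi(\theta(\gamma))$ shows that $\alpha_\gamma$ is one of the terms in the minimum defining $\alpha^*(\beta_\gamma)$. So $\alpha_\gamma\ge\alpha^*(\beta_\gamma)$.

The value $\beta_\gamma$ moves continuously from $\beta_0=1$ to $\beta_1=1/(e+\ln2)$. If $\beta\ge\beta_1$, choose $\gamma$ with $\beta_\gamma=\beta$. If $\beta<\beta_1$, choose $\gamma=1$ and note that $\alpha_1=1/\Psi(1)\ge\alpha^*(\beta)$. Theorems~\ref{thm:truthful} and~\ref{thm:performance} now give the required mechanism.

Applying Theorem~\ref{thm:optimal} to \textsc{Discount}$(\gamma)$ and letting $s\to0$ shows that in fact $\alpha_\gamma=\alpha^*(\beta_\gamma)$. For $\gamma\le1/2$ we have $\alpha_\gamma=1-\beta_\gamma/2$, and $\beta_{1/2}=2/(e+1)$. Finally, $\alpha^*$ is nonincreasing and at most $1/\Psi(1)=\alpha_1=e/(e+\ln2)$, so it is constant on $[0,\beta_1]$.
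\end{proof}

\subsection*{Larger Market Shares}

When some buyer is large, a simpler rule gives a better bound. For $q\in(0,1]$ let $Y(q)=1/q+\max\{0,\ln2q\}$. This function is strictly decreasing, and $Y(1/2)=2$.

\begin{theorem}\label{thm:markup}
There is a universally truthful envy-free mechanism whose expected revenue on every market is at least
\[
\max\Bigl\{\frac e{e+\ln2}-1.1s^*,\ \frac1{Y(1-s^*)}\Bigr\}\cdot\OPTR.
\]
The fraction exceeds $1/2$ if $s^*<1/2$, and equals $1-s^*$ otherwise.
\end{theorem}
\begin{proof}
At the base state let $q=D_{S_0}(1)/T\ge1-\sigma$. Note that $Q(t)\le qT$ for $t>1$. If $q\le1/2$, close at once. Then $\OPTR=T$, and the revenue is $qT=\OPTR/Y(q)$.

If $q>1/2$, close at once with probability $1/(qY(q))$. Otherwise choose $t\in(1/q,2]$ according to the measure $dt/(tY(q))$, and close at the first state with price $t$. Then
\[
Y(q)\cdot\E[\REV]=T+\int_{1/q}^2Q(t)\,dt.
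\]
Let $t^*\in[1,2]$ be an optimal price. If $t^*\le1/q$, then $\OPTR\le T$. Otherwise the right side is at least $T+(t^*-1/q)Q(t^*)\ge t^*Q(t^*)$. In both cases the rule obtains a fraction at least $1/Y(q)\ge1/Y(1-\sigma)$.

Since $\sigma$ is known at the base state, a clock auction can choose there between this rule and \textsc{Discount}$(1)$, according to which has the better bound. Both bounds decrease in $\sigma$, and $\sigma\le s^*$.
\end{proof}

\section{Impossibility Results}\label{sec:imp}

We now show that the remaining features of these guarantees are also necessary. The following observation will be used three times.

\begin{lemma}\label{lem:shutout}
Consider a mechanism that is truthful in expectation, a profile, and a buyer $i$. Suppose there is $w>v_i$ such that, if $i$ reported $w$, no price below $w$ would be envy-free. Then almost surely $i$ receives nothing at the original profile.
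\end{lemma}
\begin{proof}
With value $w$, the buyer's truthful utility is zero. By reporting $v_i$ it would get $\E[(w-p)x_i]\ge(w-v_i)\E[x_i]$. Hence $\E[x_i]=0$.
\end{proof}

\begin{theorem}\label{thm:shares}
Suppose a mechanism has guarantee $(\alpha,\beta)$ at a share $s\in(0,1)$.
\begin{enumerate}
\item[(a)] If it is truthful in expectation, then $\alpha\le1-s$ and $\beta\le1-s$.
\item[(b)] If it is deterministic and truthful, then $\alpha\le1/2$.
\item[(c)] If it is universally truthful, then $\alpha\le e\big/\bigl(e+\ln2+\frac s{1-s}\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $m$ large and $\eta=1/m$. There are $n=\lceil(1-s)m\rceil$ buyers with valuation and budget $1+\eta$, and one buyer with valuation $1$ and budget $2m$. The minimum envy-free price is $1$. At this price all $m$ units can be sold, and $s^*=\max\{1,m-n\}/m\le s$. Both optima are at least $m$. By Lemma~\ref{lem:shutout} with $w=1+\eta$, the last buyer is not served. So revenue and welfare are at most $(1+\eta)n$. Let $m\to\infty$.

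(b) Use the markets from the proof of Theorem~\ref{thm:optimal}, where the revenue is at most $R_\tau+5$. Let $j=\tau(1,\dots,1)$. If $j\ge n/2$, the revenue on this sequence is at most $n/2+6$, while $\OPTR\ge n$. Otherwise raise the last $n-j$ levels to $2$. Then $\tau$ is still $j$, so the revenue is at most $n-j+6$, while $\OPTR\ge2(n-j)$. In both cases $\alpha\le1/2+6/n$.

(c) Use level sequences with $m=\lfloor n/(1-s)\rfloor$, and give the extra buyer valuation $1+\eta$ and budget $2m$. For large $n$ we have $s^*\le s$, and $\OPTR\ge\max\{m,\max_jR_j\}$. By Lemma~\ref{lem:shutout} with $w=1+2\eta$, the extra buyer is not served.

Draw the random level sequence with $\theta=1$. The expected revenue is at most $n+3$. By Lemma~\ref{lem:curve}(iii), $\max_jR_j=n$ with probability at least $1/e$. So \eqref{eq:prophet} gives
\[
\E[\OPTR]\ge\Psi(1)\,n+\frac{m-n}{e}-O(1).
\]
Letting $n\to\infty$ yields $1/\alpha\ge1+\frac1e\bigl(\ln2+\frac s{1-s}\bigr)$.
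\end{proof}

Closing at the base state obtains a fraction $\min\{1/2,1-s^*\}$ of the revenue, since $\OPTR\le\max\{T,2D_{S_0}(1)\}$, and a fraction $1-s^*$ of the welfare. By (a) and (b), these bounds of \cite{BFMZ17} are optimal for deterministic mechanisms at every share. By (a), the mechanism of Theorem~\ref{thm:markup} is optimal for $s\ge1/2$. By (c) and Theorem~\ref{thm:main}, the best universally truthful revenue guarantee is $\frac e{e+\ln2}-\Theta(s)$ as $s\to0$. This completes the proof of the Main Theorem.

\subsection*{Truthfulness in Expectation}

If only expected utilities matter, a winner may influence the distribution of the price, so Lemma~\ref{lem:stopping} is not available. The next theorem shows that this freedom is worth very little.

\begin{theorem}\label{thm:tie}
If a mechanism is truthful in expectation and has guarantee $(\alpha,\beta)$ at a share $s>0$, then $\alpha\le4/5$.
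\end{theorem}

Consider $n\ge2$ buyers with budgets $2$ and valuations in $(1,2]$, and let $m=n$. The envy-free prices are those above $1$, each buyer gets at most one unit, and $s^*=1/n$. For the random price $p$ at a profile $\vec v$, define
\[
G_{\vec v}(t)=\E[\max\{t-p,0\}],\qquad h_{\vec v}(t)=\frac{G_{\vec v}(t)}{t-1}\qquad(1<t\le2).
\]
By envy-freeness, the expected utility of buyer $i$ is $G_{\vec v}(v_i)$. Thus all buyers share one utility curve. This lets us extend the incentive constraint of one buyer to a group.

\begin{lemma}\label{lem:group}
Let $S$ be a nonempty set of buyers, and fix the valuations outside $S$. Let $\vec v(t)$ be the profile in which all members of $S$ have valuation $t$. Then $\phi(t)=h_{\vec v(t)}(t)$ is nondecreasing on $(1,2]$.
\end{lemma}
\begin{proof}
First fix all valuations except that of one buyer $i$. When its valuation is $b$, let $\vec v^b$ be the profile, $u(b)$ its expected utility, and $\xi(b)$ its probability of being served. Truthfulness says that $u(b')\ge u(b)+(b'-b)\xi(b)$. So $u$ is convex and nondecreasing, with subgradient $\xi(b)\in[0,1]$ at $b$. The buyer is served whenever $p<b$, and hence
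\begin{equation}\label{eq:slope}
(b-a)\,\xi(b)\ge u(b)-G_{\vec v^b}(a)\qquad(1\le a<b),
\end{equation}
where $G_{\vec v^b}(1)=0$.

We use induction on $|S|$. If $S=\{i\}$, then \eqref{eq:slope} with $a=1$ gives $\xi(b)\ge\phi(b)$. For $b'>b$ it follows that $u(b')\ge(b-1)\phi(b)+(b'-b)\phi(b)$, that is, $\phi(b')\ge\phi(b)$.

Now let $|S|>1$, $i\in S$ and $a\in(1,2)$. Put the buyers of $S\setminus\{i\}$ at $a$, and put $i$ at $b>a$. The induction hypothesis, applied to raising $S\setminus\{i\}$ from $a$ to $b$, gives $G_{\vec v^b}(a)\le(a-1)\phi(b)$. Also $u(a)=(a-1)\phi(a)$. Substituting into \eqref{eq:slope},
\[
(a-1)\,\frac{\phi(b)-\phi(a)}{b-a}\ \ge\ \frac{u(b)-u(a)}{b-a}-\xi(b).
\]
The right side is at least $-1$. It tends to $0$ as $b\downarrow a$, because both of its terms tend to the right derivative of the convex function $u$ at $a$.

The first fact shows that $\phi(t)+t/(a_0-1)$ is nondecreasing on $[a_0,2]$, for every $a_0\in(1,2)$. By Lebesgue's theorem on monotone functions, $\phi$ is differentiable almost everywhere and $\phi(b)-\phi(a)\ge\int_a^b\phi'$. The second fact shows that $\phi'\ge0$ wherever it exists.
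\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tie}]
Let $n$ be large and even. Put $\eta=1/(2n)$ and $\lambda_j=\eta^{n+1-j}$ for $1\le j\le n+1$. In the profile $\vec v_k$, each buyer $j\le k$ has valuation $1+\lambda_j$, and the others have valuation $2$. Let $H_k=h_{\vec v_k}(2)\in[0,1]$. We claim that
\begin{equation}\label{eq:tie}
(1-\eta)\Pr\nolimits_{\vec v_k}[p\le1+\lambda_j]\le H_j\qquad(1\le j\le k\le n).
\end{equation}
For $j=k$ this follows from the definition of $H_k$ and $\lambda_k\le\eta$. For $j<k$, the left side is at most $h_{\vec v_k}(1+\lambda_{j+1})$, because $\lambda_j=\eta\lambda_{j+1}$. Raise buyer $j+1$ to the valuation of buyer $j+2$, then raise both to the valuation of buyer $j+3$, and so on. In the last step, raise the group $\{j+1,\dots,k\}$ to $2$. By Lemma~\ref{lem:group}, the value of $h$ at the group's valuation never decreases. The final profile is $\vec v_j$, which proves \eqref{eq:tie}.

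At $\vec v_k$, a buyer $j\le k$ pays at most $1+\eta$, and only if $p\le1+\lambda_j$. By \eqref{eq:tie}, its expected payment is at most $H_j+2\eta$. A buyer with valuation $2$ has expected utility $H_k$, so its expected payment is at most $2-H_k$. With $I_k=H_1+\dots+H_k$ and $I_0=0$, the expected revenue at $\vec v_k$ is therefore at most
\[
I_k+(n-k)(2-H_k)+1.
\]
The optimum is at least $2(n-k)$. Substituting $H_k=I_k-I_{k-1}$ gives
\[
(n-k-1)I_k-(n-k)I_{k-1}\le2(1-\alpha)(n-k)+1.
\]
Summing over $k=1,\dots,n/2$, the left sides telescope, and we get $(n/2-1)I_{n/2}\le\frac34(1-\alpha)n^2+n/2$.

At $\vec v_n$ the optimum is at least $n$, so
\[
\alpha n\le I_n+1\le I_{n/2}+\frac n2+1\le\frac32(1-\alpha)n+\frac n2+O(1).
\]
Letting $n\to\infty$ gives $\alpha\le4/5$.
\end{proof}

\subsection*{Private Budgets}

Whether the budgets must be known is raised in \cite{BFMZ17}. Suppose now that each buyer reports a valuation and an arbitrary positive budget.

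\begin{theorem}\label{thm:private}
With private budgets, if a mechanism is truthful in expectation and has guarantee $(\alpha,\beta)$ at a share $s\in(0,1)$, then $\alpha\le s$ and $\beta\le s$.
\end{theorem}
\begin{proof}
Let $m=n=\lceil1/s\rceil$. Take budgets $2$ and valuations $1<v_1<\dots<v_n<1+\eta<2$. Then $s^*=1/n\le s$, and both optima are at least $n$. If a buyer $i<n$ had valuation $v_n$ and budget $2m$, no price below $v_n$ would be envy-free. Such a buyer can report $(v_i,2)$ and afford the outcome. As in Lemma~\ref{lem:shutout}, buyer $i$ therefore receives nothing at the original profile. Only buyer $n$ is served, and it gets at most one unit. So $\alpha,\beta\le(1+\eta)/n$. Let $\eta\to0$.
\end{proof}

\section{Discussion}

We have determined the optimal guarantees of deterministic mechanisms at every market share. For universally truthful mechanisms, we have determined the revenue--welfare trade-off in the competitive limit, and the optimal revenue guarantee at every share $s\ge1/2$.

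Two gaps remain. For $0<s<1/2$, the best randomized revenue guarantee lies between the bounds of Theorems~\ref{thm:markup} and~\ref{thm:shares}, which meet only at the ends of this interval. For truthfulness in expectation, the limiting constant lies between $e/(e+\ln2)=0.7968\ldots$ and $0.8$. It would also be interesting to know what is possible when budgets are private but confined to a known range, since Theorem~\ref{thm:private} uses very large budgets.

\begin{thebibliography}{99}

\bibitem{BCIMS05} C.~Borgs, J.~Chayes, N.~Immorlica, M.~Mahdian and A.~Saberi. Multi-unit auctions with budget-constrained bidders. In \emph{EC}, 2005.

\bibitem{BF19} S.~Br\^anzei and A.~Filos-Ratsikas. Walrasian dynamics in multi-unit markets. In \emph{AAAI}, 2019. arXiv:1712.08910.

\bibitem{BFMZ17} S.~Br\^anzei, A.~Filos-Ratsikas, P.~B.~Miltersen and Y.~Zeng. Walrasian pricing in multi-unit auctions. In \emph{MFCS}, LIPIcs 83, 80:1--80:14, 2017. arXiv:1602.08719.

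\bibitem{CGL14} N.~Chen, N.~Gravin and P.~Lu. Optimal competitive auctions. In \emph{STOC}, 2014.

\bibitem{CLSZ14} R.~Colini-Baldeschi, S.~Leonardi, P.~Sankowski and Q.~Zhang. Revenue maximizing envy-free fixed-price auctions with budgets. In \emph{WINE}, 2014.

\bibitem{DLN12} S.~Dobzinski, R.~Lavi and N.~Nisan. Multi-unit auctions with budget limits. \emph{Games and Economic Behavior} 74, 2012.

\bibitem{EFKT01} R.~El-Yaniv, A.~Fiat, R.~M.~Karp and G.~Turpin. Optimal search and one-way trading online algorithms. \emph{Algorithmica} 30, 2001.

\bibitem{FFLS12} M.~Feldman, A.~Fiat, S.~Leonardi and P.~Sankowski. Revenue maximizing envy-free multi-unit auctions with budgets. In \emph{EC}, 2012.

\bibitem{FGGS22} M.~Feldman, V.~Gkatzelis, N.~Gravin and D.~Schoepflin. Bayesian and randomized clock auctions. In \emph{EC}, 2022.

\bibitem{GH03} A.~V.~Goldberg and J.~D.~Hartline. Envy-free auctions for digital goods. In \emph{EC}, 2003.

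\bibitem{GHKSW06} A.~V.~Goldberg, J.~D.~Hartline, A.~R.~Karlin, M.~Saks and A.~Wright. Competitive auctions. \emph{Games and Economic Behavior} 55, 2006.

\bibitem{GHK05} V.~Guruswami, J.~D.~Hartline, A.~R.~Karlin, D.~Kempe, C.~Kenyon and F.~McSherry. On profit-maximizing envy-free pricing. In \emph{SODA}, 2005.

\bibitem{HK92} T.~P.~Hill and R.~P.~Kertz. A survey of prophet inequalities in optimal stopping theory. \emph{Contemporary Mathematics} 125, 191--207, 1992.

\bibitem{MS20} P.~Milgrom and I.~Segal. Clock auctions and radio spectrum reallocation. \emph{Journal of Political Economy} 128, 2020.

\bibitem{Clock26} Tight approximation bounds for clock auctions. Preprint, arXiv:2612.15114, 2026.

\end{thebibliography}

\appendix
\section*{APPENDIX}

\section{Discrete Domains}\label{app:grid}

In \cite{BFMZ17}, valuations and budgets are multiples of some $\epsilon$, and prices are multiples of $\delta=\epsilon/2$. Suppose the optima and the market share are computed over these prices. Take as base state the first feasible state whose price $p_0$ is on the grid, so that $p_0$ is the minimum envy-free price. Parts (i) and (ii) of Lemma~\ref{lem:base} hold with the same proof. Part (iii) becomes $\OPTR\le\max_{1\le t\le2}tQ(t)$, and our analyses compare the revenue with this larger quantity.

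If a mechanism would close at $(p,S)$ with $p$ off the grid, let it close at $(p',S)$ instead, where $p'$ is $p$ rounded down to the grid. Nobody departs between grid points, so this decision can be made at $(p',S)$, and the result is still a clock auction. The welfare guarantees are unchanged. The revenue guarantees are multiplied by at least $1-\delta/p_0$, in the original units of money.

The proofs of Theorems~\ref{thm:optimal}, \ref{thm:shares} and~\ref{thm:private} need only finitely many rational valuations and budgets for each market size, and they use Lemma~\ref{lem:char} only for hungry buyers. After scaling, they apply on any such grid. The proof of Theorem~\ref{thm:tie} does use the continuum of valuations.

\section{Running Time}

With $n$ buyers, the guarantees of Theorem~\ref{thm:main} can be achieved using $\mathrm{poly}(n,\log m)$ arithmetic operations and evaluations of elementary functions. The base state is found by binary search over the departures and over each buyer's breakpoints.

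If $T\ge4n$, close there. Indeed $B_i<y_i+1$ for $i\in S_0$, so $\OPTR\le T+n$. The revenue is then at least $\frac45(1-\sigma)\OPTR\ge(\alpha_\gamma-1.1\sigma)\OPTR$. Since $T$ is known at the base state, this modification is again a clock auction.

If $T<4n$, the buyers of $S_0$ have fewer than $4n$ breakpoints at prices $t\ge1$. The test of \textsc{Discount} can first be passed only at the base state, at a departure, at one of these breakpoints, or at $\theta(r)$. So only $O(n)$ states need to be examined.

\end{document}
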